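# Diffusion in corrugated Gaussian potentials at strong disorder: exact crossover to the normal regime, immobile particles, and a second law of subdiffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional diffusion in a Gaussian potential with decaying correlations is asymptotically normal, with $D_{\rm ren}=D_0e^{-s^2}$ and $s=\sigma/k_BT$. The long subdiffusive transient that comes first has been known from simulations and scaling arguments. We solve it at strong disorder, with proofs. For short-range and power-law correlations, the rescaled trajectory converges to a universal motion among stable traps and barriers, and we obtain its length scale including the prefactor. Near the crossover, the mean-squared displacement exceeds $2D_{\rm ren}t$ by the factor $\Phi(y)^{-2}$, where $\Phi$ is the normal distribution function and $y=(\ln t-2s^2)/2s$. For particles prepared in equilibrium the factor is $\Phi(y)^{-1}$, and a fraction $1-\Phi(y)$ of them is immobile. Before the crossover, equilibrium particles obey a different subdiffusion law, which is carried by rare traps and sets in at $\ln t=2(\sqrt2-1)s^2$. The exponents of both laws hold for any correlations decaying to zero.

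---

Rough landscapes with Gaussian energy statistics are a standard model for charge carriers in organic glasses and for proteins sliding along DNA. The classical prediction of de Gennes, Bässler and Zwanzig [1–3] is normal diffusion, slowed by the factor $e^{-s^2}$. Here $s=\sigma/k_BT$, and $\sigma$ is the amplitude of the disorder. Goychuk and Kharchenko [4] showed that this prediction survives all correlations that decay to zero. Their simulations also revealed a long subdiffusive stage, during which particles outrun the renormalized normal diffusion. From the variance of a spatial average they concluded that this stage extends to a length of roughly $\lambda e^{s^2}$, where $\lambda$ is the correlation length.

Two later works developed the picture. Goychuk, Kharchenko and Metzler [5] related the subdiffusion to the growth of extreme barriers with distance. They kept the variance criterion and estimated a crossover time whose logarithm is cubic in $s$. Wilkinson, Pradas and Kling [6] came closest to our subject. For smooth potentials with rapidly decaying correlations, they argued that quantiles of the mean first-passage time follow a law with two branches, which meet at $\ln t=2s^2$ and $\ln(L/\lambda)=s^2/2$. They supported it numerically, and gave an error-function approximation for the median of a sum of independent exponentials. Such sums are rigorously understood from the random energy model [7,8]. The dynamical arguments of Refs. [5,6] are heuristic and concern the growth of a typical scale. Recent work on lattice versions [9] leaves the transient aside.

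What process does the particle actually perform during the transient? How does it turn into normal diffusion? Does the preparation of the ensemble matter? We answer these questions for $s\to\infty$. We first prove the law of Ref. [6], extending it to all moments of the displacement and to arbitrary decaying correlations. Our main results go beyond that law and, to our knowledge, have not been predicted before. They are a second subdiffusion law for the equilibrium ensemble, the limiting process with its exact normalization, and two exact crossover functions.

*Model.* An overdamped particle moves in the potential $\sigma V(x)$. The process $V$ is stationary, centered and Gaussian, with continuous paths and
$$\langle V(x)V(x')\rangle=g(x-x'),\qquad g(0)=1,\qquad \lim_{|x|\to\infty}g(x)=0 .$$
We measure length in units of $\lambda$ and time in units of $\lambda^2/D_0$, so that $D_{\rm ren}=e^{-s^2}$ and
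$$\dot X=-sV'(X)+\sqrt2\,\zeta(t),\tag{1}$$
with standard white noise $\zeta$. The generator is $\frac{d}{dm}\frac{d}{dr}$, where
$$m(dx)=e^{-sV(x)}dx,\qquad r(dx)=e^{sV(x)}dx .$$
This form defines the motion also for nondifferentiable $V$ [10]. We call $m(I)$ the weight and $r(I)$ the resistance of an interval $I$. If $I$ has length $L$, each is distributed as $Z_L=\int_0^Le^{sV}dx$.

The symbols $P$ and $\langle\cdot\rangle$ refer to both noise and disorder, while $P_x$ refers to a fixed potential and the starting point $x$. A uniform initial distribution, as used in Ref. [4], amounts to $X(0)=0$. A Boltzmann initial distribution in a long sample amounts to adding the statistical weight $e^{-sV(0)-s^2/2}$, and is marked by the subscript "eq". Equivalently, the particle starts at $0$ in the potential $V-sg$.

Only in Result 3 do we assume more, namely
$$1-g(x)\simeq|x|^\kappa\quad(x\to0),\qquad g(x)=O(|x|^{-\gamma})\quad(|x|\to\infty),\tag{2}$$
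for some $0<\kappa\le2$ and $\gamma>0$. The sign $\simeq$ means that the ratio tends to one. With a suitable choice of $\lambda$, Eq. (2) covers the exponential, linear, Gaussian and power-law models of Refs. [4,5].

*Theory and Results.* We begin with three estimates, which are proved in Secs. S1 and S2 of the Supplemental Material. Put $u=\sqrt{2\ln L}$ and
$$f(u)=\begin{cases}su,&u\le s,\\ (u^2+s^2)/2,&u\ge s.\end{cases}\tag{3}$$
For any $\epsilon,\nu>0$, as $L\to\infty$ and uniformly in $s>0$,
$$P\big(Z_L>e^{(1+\epsilon)f(u)}\big)\to0,\qquad P\big(Z_L<e^{(1-\epsilon)f(u)}\big)\le L^{-\nu}.\tag{4}$$
Next, for intervals $B\subset I$ with $0\in I$,
$$P_0(X(t)\in B)\le m(B)\left[\frac{2}{m(I)}+\frac{r(I)}t\right].\tag{5}$$
Finally, $X^*(t)=\max_{t'\le t}|X(t')|$ satisfies, for any length $\ell$ and integer $n\ge1$,
$$P\big(X^*(t)\ge2n\ell\big)\le2e\,2^{-n/2}+8P\big(Z_\ell<\sqrt t\,\big).\tag{6}$$

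Now define, for $t>1$,
$$\Lambda=\begin{cases}(\ln t)^2/8s^2,&\ln t\le2s^2,\\ (\ln t-s^2)/2,&\ln t\ge2s^2.\end{cases}\tag{7}$$

**Result 1.** *For any decaying correlations and any $q>0$, as $\Lambda\to\infty$ and uniformly in $s$,*
$$\frac{\ln|X(t)|}{\Lambda}\to1\ \text{ in probability},\qquad \ln\langle|X(t)|^q\rangle\simeq q\Lambda .\tag{8}$$

To prove this, put $L=e^\Lambda$, so that $t=e^{2f(u)}$. Since $f$ is convex and $f(0)=0$, we have $f(cu)\ge cf(u)$ for $c\ge1$. Fix $\epsilon<1/4$. For $R\ge L^{1+3\epsilon}$, use Eq. (6) with $n=\lfloor R^\epsilon\rfloor$ and $\ell=R/2n$. For large $L$ we have $\ell\ge L^{1+\epsilon}$, and hence $\ln\sqrt t\le f(\sqrt{2\ln\ell})/\sqrt{1+\epsilon}$. Equation (4) then gives, for any $\nu$ and large $\Lambda$,
$$P(X^*(t)\ge R)\le R^{-\nu}\qquad\text{for all }R\ge L^{1+3\epsilon}.\tag{9}$$
This yields both upper bounds.

For the lower bounds, take centered intervals $I$ and $B$ of lengths $L^{1-\epsilon}$ and $L^{1-2\epsilon}$. By Eq. (4) and convexity, $m(B)/m(I)$ and $m(B)r(I)/t$ tend to zero in probability. Equation (5) gives $P(X(t)\in B)\to0$, which completes the proof.

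The fast decay in Eq. (9) shows that rare particles do not change the exponent of the mean-squared displacement. In equilibrium the situation is quite different.

**Result 2.** *For any decaying correlations and $t=e^{\tau s^2}$ with fixed $\tau>0$,*
$$\lim_{s\to\infty}\frac{\ln\langle X^2(t)\rangle_{\rm eq}}{s^2}=\begin{cases}0,&\tau\le2(\sqrt2-1),\\[2pt] \dfrac{\tau^2}8+\dfrac\tau2-\dfrac12,&2(\sqrt2-1)\le\tau\le2,\\[4pt] \tau-1,&\tau\ge2.\end{cases}\tag{10}$$

The proof is in Sec. S3. The middle branch equals $\tau^2/4-(2-\tau)^2/8$, which displays the mechanism. A typical equilibrium particle sits at the depth $s\sigma$. The displacement is carried by the exponentially small fraction $e^{-(2-\tau)^2s^2/8}$ of particles at the depth $\tau s\sigma/2$, which travel as far as uniformly placed particles do. Their contribution overtakes the motion inside the wells at $\tau=2(\sqrt2-1)\approx0.83$. There the slope of Eq. (10) jumps from $0$ to $1/\sqrt2$. For the uniform ensemble the slope grows continuously, as $\tau/2$.

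Results 1 and 2 leave factors $e^{o(s^2)}$ undetermined. We now find the limiting motion itself. For $0<\alpha<1$, let $r_\alpha$ and $m_\alpha$ be independent random measures with independent increments and
$$\langle e^{-p\,r_\alpha(I)}\rangle=\langle e^{-p\,m_\alpha(I)}\rangle=e^{-|I|p^\alpha}.$$
Their atoms are barriers and traps, respectively. Let $X_\alpha$ be the process with generator $\frac d{dm_\alpha}\frac d{dr_\alpha}$, started at $0$. Processes of this kind are known from lattice walks with heavy-tailed disorder [11–14], and Ref. [14] treats traps and barriers together. We also need the constant
$$h_\kappa(\alpha)=\Big\langle\Big(\int_{-\infty}^\infty e^{\sqrt2\,w_\kappa(z)-\alpha|z|^\kappa}dz\Big)^{\alpha-1}\Big\rangle,\tag{11}$$
where $w_\kappa$ is fractional Brownian motion with variance $|z|^\kappa$. It is a relative of Pickands' constant [15,16].

**Result 3.** *Assume Eq. (2) and let $s\to\infty$.*

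*(a) Let $t=e^{2\alpha s^2}$ with fixed $0<\alpha<1$, and put*
$$L=\frac{\sqrt{2\pi}\,\alpha}{\Gamma(1-\alpha)\,h_\kappa(\alpha)}\;s^{1-2(1-\alpha)/\kappa}\,e^{\alpha^2s^2/2}.\tag{12}$$
*Then $X(\theta t)/L$ converges to $X_\alpha(\theta)$.*

*(b) Let $(\ln t-2s^2)/2s\to y\in(-\infty,\infty]$, and put $L=\sqrt{D_{\rm ren}t}/\Phi(y)$. Then $X(\theta t)/L$ converges to Brownian motion with variance $2\theta$. In the equilibrium ensemble, the limit is this Brownian motion with probability $\Phi(y)$, and is identically zero with probability $1-\Phi(y)$.*

*In all cases the convergence is in law, uniformly on bounded intervals of $\theta$, and all moments at fixed $\theta$ converge.*

The proof is in Sec. S4. Under a dilation of space by $c$, both limiting measures scale by $c^{1/\alpha}$. Hence $X_\alpha(\theta)$ has the law of $\theta^{\alpha/2}X_\alpha(1)$, and part (a) gives
$$\frac{\langle X^2(\theta t)\rangle}{\langle X^2(t)\rangle}\to\theta^\alpha,\qquad \alpha=\frac{\ln t}{2s^2}.$$
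The correlations enter only through $L$. For the exponential correlations of Ref. [4] we find $h_1(\alpha)=\alpha/\Gamma(\alpha)$, and therefore
$$\langle X^2(t)\rangle\simeq2\pi C_\alpha\left[\frac{\Gamma(\alpha)}{\Gamma(1-\alpha)}\right]^2s^{4\alpha-2}\exp\frac{(\ln t)^2}{4s^2}.\tag{13}$$
Here $C_\alpha=\langle X_\alpha^2(1)\rangle$ is a positive, finite number that depends on $\alpha$ alone. The limiting particle spends almost all its time on the atoms of $m_\alpha$, whose positions vary from sample to sample. This is a precise form of the lack of self-averaging seen in Ref. [4].

Part (b) says by how much the transient is faster than normal diffusion:
$$\frac{\langle X^2(t)\rangle}{2D_{\rm ren}t}\to\frac1{\Phi(y)^2},\qquad\frac{\langle X^2(t)\rangle_{\rm eq}}{2D_{\rm ren}t}\to\frac1{\Phi(y)}.\tag{14}$$
At $t=e^{2s^2}$ the two enhancement factors are exactly $4$ and $2$. Throughout the crossover the uniform ensemble is Gaussian. The equilibrium ensemble instead has the non-Gaussian parameter
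$$\frac{\langle X^4\rangle_{\rm eq}}{3\langle X^2\rangle_{\rm eq}^2}-1\to\frac1{\Phi(y)}-1 .$$

The proof also settles the ergodicity length. It shows that the spatial averages considered in Ref. [4] obey
$$\frac{e^{-s^2/2}}L\int_0^Le^{\pm sV}dx\to\Phi(y)\quad\text{in probability, if}\quad\frac{\ln L-s^2/2}s\to y\in(-\infty,\infty].\tag{15}$$
For independent energies, the value $1/2$ at the center of this window is known [7]. Self-averaging thus sets in around $\lambda e^{s^2/2}$, in agreement with Ref. [6]. In units of $\lambda$, this is the square root of the estimate in Refs. [4,5]. The variance criterion overshoots because the variance is dominated by energies near $2s\sigma$, while the mean requires only energies near $s\sigma$.

To conclude, we collect the findings. First, the two-branch growth law holds for every moment and every decaying correlation function. Second, equilibrium particles follow another law, Eq. (10), with a sharp onset. Third, under Eq. (2) the transient is a universal motion among stable traps and barriers, with the length scale (12). Fourth, normal diffusion is reached through the crossover functions (14). Results 2 and 3 are limits for $s\to\infty$, and we have not estimated their accuracy at the values $s=2$–$3$ relevant to DNA. We also have no closed form for $C_\alpha$. The dependence on preparation in Eqs. (10) and (14) could be tested by simulations or with colloids in optical landscapes.

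---

## Supplemental Material

Positive constants $c,C$ may change from line to line. We use four standard facts about centered Gaussian fields that are continuous on a compact set.

- **Concentration** [17]. If the variances are at most $v$ and $M$ is the maximum, then $\langle e^{pM}\rangle\le e^{p\langle M\rangle+p^2v/2}$ and $P(M>\langle M\rangle+z)\le e^{-z^2/2v}$ for $p,z\ge0$.
- **Kahane's inequality** [18]. For a finite positive measure $\mu$, the quantity $\langle\exp(-\int e^{U-\langle U^2\rangle/2}d\mu)\rangle$ does not decrease when the covariance of $U$ is increased pointwise.
- **Ehrhard's inequality** [19]. If $F$ is a continuous convex functional of the field, then $\Phi^{-1}(P(F\le v))$ is concave in $v$.
- **Gaussian shift.** Weighting by $e^{pV(x)-p^2/2}$ is equivalent to replacing $V$ by $V+p\,g(\cdot-x)$.

We also use that $|g(x)|<1$ for $x\ne0$. Otherwise $|g(nx)|=1$ for all $n$, contrary to the decay. In particular, $\inf g>-1$.

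### S1. Weights and resistances

For $u\ge s$, the first bound in Eq. (4) is Markov's inequality, because $\langle Z_L\rangle=e^{f(u)}$. For $u\le s$, let $M_i$ be the maximum of $V$ on the $i$th unit interval. Then
$$\langle Z_L^{u/s}\rangle\le\sum_i\langle e^{uM_i}\rangle\le2e^{u^2+Cu},$$
so the probability in question is at most $2e^{Cu-\epsilon u^2}$.

For the second bound, fix a small $\delta>0$. Let $\xi_i$ be the averages of $V$ over $N\ge cL$ windows of a fixed length $d$. Take $d$ small and the spacing large, so that the $\xi_i$ have variance $v\ge1-\delta$ and mutual covariances at most $\delta$. Jensen's inequality gives $Z_L\ge d\sum_i e^{s\xi_i}$. Kahane's inequality then gives, for any $z>0$,
$$P(Z_L<z)\le e\langle e^{-Z_L/z}\rangle\le e\langle e^{-Z'/z}\rangle,\qquad Z'=d\sum_ie^{s\sqrt{v-\delta}\,\eta_i+s\sqrt\delta\,\eta},$$
where $\eta$ and the $\eta_i$ are independent standard normal variables.

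Put $u_1=(1-\delta)\min(u,s)$. The number of $\eta_i$ above $u_1$ is binomial, with mean
$$\mu\ge e^{(u^2-u_1^2)/2-O(\ln u)}\ge L^\delta .$$
It exceeds $\mu/2$ except with probability $e^{-\mu/8}$. Also, $\eta\ge-\sqrt\nu\,u$ except with probability $L^{-\nu}$.

We have $su\le f(u)$ and $(u^2-u_1^2)/2+su_1\ge(1-\delta)f(u)$. Outside the two exceptional events, therefore,
$$\ln Z'\ge\big[1-3\delta-\sqrt{\delta\nu}-o(1)\big]f(u)\ge(1-\epsilon/2)f(u)$$
for small $\delta$. Take $z=e^{(1-\epsilon)f(u)}$ and use $f(u)\ge\ln L$. This gives
$$P(Z_L<z)\le e\big[L^{-\nu}+e^{-\mu/8}+e^{-L^{\epsilon/2}}\big].$$
Since $\nu$ is arbitrary, Eq. (4) follows.

### S2. Dynamical bounds

Equation (5) is a standard resistance estimate [20], whose short proof we recall. Let $p_t$ be the symmetric transition density with respect to $m$, and let $\mathcal E(\varphi)=\int(d\varphi/dr)^2dr$. For $x\in I$, put $\varphi=p_t(x,\cdot)$. The spectral theorem gives $\mathcal E(\varphi)\le\varphi(x)/t$. Somewhere in $I$ we have $\varphi\le1/m(I)$, so the Cauchy–Schwarz inequality gives
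$$\varphi(x)\le\frac1{m(I)}+\sqrt{r(I)\varphi(x)/t}.$$
Hence $p_t(x,x)\le2/m(I)+r(I)/t$. Together with $p_t(0,x)^2\le p_t(0,0)\,p_t(x,x)$, this proves Eq. (5).

For Eq. (6), let $x_1<x_2<x_3$, and let $H$ be the passage time from $x_1$ to $x_3$. In a fixed potential, the mean of $e^{-H/t}$ is $\psi(x_1)/\psi(x_3)$, where $\psi$ is the positive increasing solution of $\frac d{dm}\frac{d\psi}{dr}=\psi/t$ [10]. Integrating twice gives
$$\psi(x_3)\ge\psi(x_1)\big\{1+m([x_1,x_2])\,r([x_2,x_3])/t\big\}.$$

Divide $[0,2n\ell]$ into $n$ intervals of length $2\ell$. Call an interval good if the weight of its left half and the resistance of its right half are both at least $\sqrt t$. Each good interval contributes a factor of at most $1/2$ to the Laplace transform of the total passage time.

If at least $n/2$ intervals are good, passage by time $t$ therefore has probability at most $e\,2^{-n/2}$. By Markov's inequality, fewer are good with probability at most $4P(Z_\ell<\sqrt t)$. Adding the two directions proves Eq. (6).

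### S3. Proof of Result 2

Define $a$ by $\Lambda=a^2s^2/2$, and write $\hat f(k)=f(ks)/s^2$. Then $\hat f(a)=\tau/2$ and $\hat f(k)\ge k$.

*Lower bounds.* Put $h=\min(1,a-2\epsilon)$, and consider the particle in the potential $V-hsg$. Take centered intervals $I$ and $B$ of lengths $e^{(a-\epsilon)^2s^2/2}$ and $e^{(a-2\epsilon)^2s^2/2}$.

Outside a fixed interval we have $|g|\le\delta$, so the shift changes weights and resistances there by at most a factor $e^{\delta s^2}$. The fixed interval contributes at most $e^{hs^2+O(s)}$ to either. By Eq. (4), with probability tending to one,
$$\frac{\ln m(B)}{s^2}\le\hat f(a-2\epsilon)+2\delta,\qquad\frac{\ln m(I)}{s^2}\ge\hat f(a-\epsilon)-2\delta,\qquad\frac{\ln r(I)}{s^2}\le\hat f(a-\epsilon)+2\delta .$$
For small $\delta$, Eq. (5) shows that $X(t)\notin B$ with probability tending to one.

In this shifted ensemble the potential at the origin is $-hs+O(1)$. The equilibrium ensemble therefore has relative density $e^{-(1-h)^2s^2/2+O(s)}$ on an event of probability close to one. Letting $\epsilon\to0$, we find that the lower limit in Eq. (10) is at least $a^2-[1-\min(1,a)]^2/2$. This gives the second and third branches.

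The lower limit is also nonnegative. In the potential $V-sg$, take a fixed centered interval $I$ on which $1-g\le\delta$, and a centered interval $B$ of length $e^{-\epsilon s^2}$, with $\delta<\epsilon$. Then
$$m(B)\le e^{(1-\epsilon)s^2+O(s)},\qquad \max\{1/m(I),\,r(I)\}\le e^{-(1-\delta)s^2+O(s)} .$$
Equation (5) again gives $X(t)\notin B$ with probability tending to one.

*Upper bounds.* The Cauchy–Schwarz inequality gives $P_{\rm eq}\le e^{s^2/2}P^{1/2}$. By Eq. (9), displacements beyond $e^{(a+\epsilon)^2s^2/2}$ thus contribute $o(1)$. This settles $\tau\ge2$.

Let $\tau<2$ and $\tau'=\tau+2\epsilon<2$. Displacements below $e^{\epsilon^2s^2/2}$ contribute at most $e^{\epsilon^2s^2}$. There remain $O(s^2)$ ranges $(R,2R]$, with $R=e^{k^2s^2/2}$ and $\epsilon\le k\le\tau'/2$. By stationarity and reflection symmetry, each contributes at most $8R^2e^{-s^2/2}\langle J\rangle$, where
$$J=\int_Am(dx)\,P_x(X(t)\in B),\qquad A=[0,1],\qquad B=[R,2R+1].$$

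We claim that
$$J\le\min\{m(A),\,m(B),\,t/r([1,R])\}.$$
The first two bounds follow from reversibility. For the third, let $\varphi$ vanish to the left of $1$, be linear in $r$ on $[1,R]$, and equal one on $B$. Let it return to zero far to the right, at an arbitrarily small cost in $\mathcal E$. Then
$$J\le\tfrac12\iint m(dx)\,P_x(X(t)\in dx')\,[\varphi(x)-\varphi(x')]^2\le t\,\mathcal E(\varphi),$$
which proves the claim.

By Eq. (4), $r([1,R])\ge e^{(k-\epsilon)s^2}$ except with a probability smaller than any fixed power of $e^{-s^2}$. Since $\langle m(A)^2\rangle\le e^{2s^2}$, this exception is negligible. It remains to bound
$$\int_0^{\exp[(\tau'-k)s^2]}P\big(m(A)>z,\ m(B)>z\big)\,dz .$$
Write $z=e^{vs^2}$. We list the contributions to $s^{-2}\ln\langle X^2\rangle_{\rm eq}$, up to $o(1)$.

For $0\le v\le k$, concentration gives $P(m(A)>z)\le e^{-v^2s^2/2+O(s)}$. Since $k<1$, the range $z\le e^{ks^2}$ contributes at most
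$$E(k)=k^2/2+k-1/2\le E(\tau'/2).$$

For $v\ge k$, put $p=\min(v,1)$. Cover $B$ by unit intervals and use the subadditivity of $z^p$. For $x\in A$ and $x'\in B$, the variance of $V(x)+V(x')$ is $2+o(1)$, so concentration gives
$$P\big(m(A)>z,\ m(B)>z\big)\le z^{-2p}\langle m(A)^pm(B)^p\rangle\le z^{-2p}R\,e^{p^2s^2+o(s^2)} .$$
The contribution is at most
$$\tfrac32k^2-\tfrac12+\chi(v),\qquad\chi(v)=\begin{cases}v-v^2,&v\le1,\\1-v,&v\ge1,\end{cases}\qquad k\le\min(v,\tau'-v).$$
This increases with $k$, so we set $k=\min(v,\tau'-v)$.

For $v\le\tau'/2$, the expression becomes $E(v)\le E(\tau'/2)$. On $[\tau'/2,\tau']$ it is convex in $v$, because $\chi$ is continuously differentiable and $\chi''\ge-2$. Its values at the two ends are $E(\tau'/2)$ and $\chi(\tau')-1/2<0$.

The upper limit in Eq. (10) is therefore at most $\max\{\epsilon^2,E(\tau'/2)\}$. Letting $\epsilon\to0$ completes the proof.

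### S4. Proof of Result 3

Put $b=\sqrt t$, $K=s^{3/\gamma}$, $n_0=\lceil s\rceil$, $\ell=(n_0-1)K$ and $d=s^{-2/\kappa}$. By Eq. (2),
$$\rho:=s^2\sup_{|x|\ge K}|g(x)|\to0 .$$

*(i) Tail of one block.* Let $Y=Z_\ell$ and $Q(v)=P(Y>e^{sv})$. By Dudley's entropy bound, the mean of $\max_{[0,d]}V$ is $O(1/s)$. Cover $[0,\ell]$ by windows of length $d$ and use $Y\le\ell e^{s\max V}$. Concentration gives
$$Q(v)\le s^C\exp\big[-(v-Cs^{-1}\ln s)^2/2\big],\qquad v\ge1.\tag{A1}$$
Conversely, $Y\ge de^{s\xi}$, where the average $\xi$ of $V$ over $[0,d]$ has variance $1-O(s^{-2})$. Hence $Q(v)=e^{-v^2/2+O(\ln s)}$, uniformly for $v/s$ in compact subsets of $(0,\infty)$.

In this range, $G(v)=\Phi^{-1}(1-Q(v))$ therefore equals $v+O(s^{-1}\ln s)$. Since $\ln Y$ is convex in $V$, Ehrhard's inequality makes $G$ concave. Comparison with chords of length of order $s$ gives $G'=1+O(s^{-2}\ln s)$ almost everywhere. Consequently,
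$$-(\ln Q)'=G'\,\frac{\Phi'(G)}{1-\Phi(G)}=v+O(s^{-1}\ln s).$$
For fixed $a>0$ and $|x|\le as/2$, integration gives
$$Q(as+x)=Q(as)\exp\big[-asx-x^2/2+O(|x|s^{-1}\ln s)\big].\tag{A2}$$
It follows that
$$\langle Y^a\rangle=\int as\,e^{asv}Q(v)\,dv\simeq\sqrt{2\pi}\,as\,e^{a^2s^2}Q(as).\tag{A3}$$
Moreover, the normalized integrand tends to the standard normal density in $x=v-as$. The range $|x|>as/2$ is exponentially negligible, by Eq. (A1) and $Q\le1$.

*(ii) Laplace transform of one block.* For $p>0$,
$$\langle1-e^{-pY/b}\rangle=\frac pb\int s\,e^{sv}\exp(-pe^{sv}/b)\,Q(v)\,dv.\tag{A4}$$

In case (b), $s^{-1}\ln b-s\to y$, so $\exp(-pe^{sv}/b)$ tends to the indicator of $v-s<y$. Step (i) with $a=1$ shows that Eq. (A4) is $\simeq p\,\Phi(y)\langle Y\rangle/b$. Since $\langle Y\rangle=\ell e^{s^2/2}$, this equals $p\ell/L$.

In case (a), $b=e^{\alpha s^2}$. Substitute $v=\alpha s+z/s$. By Eq. (A2), $Q(v)/Q(\alpha s)\to e^{-\alpha z}$. This ratio is at most $1$ for $z\ge0$, and at most $e^{(\alpha+o(1))|z|}$ for $-\alpha s^2/2\le z\le0$. For still smaller $z$ it is at most $s^Ce^{\alpha|z|}$, by Eq. (A1) and $Q\le1$. Since $\alpha<1$, dominated convergence gives
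$$\langle1-e^{-pY/b}\rangle\simeq\Gamma(1-\alpha)\,p^\alpha\,Q(\alpha s).$$

To find $Q(\alpha s)$, we compute $\langle Y^\alpha\rangle$ in a second way. Write
$$Y^\alpha=\int_0^\ell e^{\alpha sV(x)}\big(Ye^{-sV(x)}\big)^{\alpha-1}dx$$
and apply the Gaussian shift. This gives
$$\langle Y^\alpha\rangle=e^{\alpha^2s^2/2}d^{\alpha-1}\int_0^\ell\langle W_x^{\alpha-1}\rangle\,dx,\qquad W_x=\int_{-x/d}^{(\ell-x)/d}e^{U(z)-\alpha\Delta(z)}dz,$$
where $U(z)=s[V(x+zd)-V(x)]$ and $\Delta(z)=s^2[1-g(zd)]$.

The increments of $U$ have variance $2\Delta$. The function $\Delta(z)$ tends to $|z|^\kappa$ and lies between constant multiples of $\min(|z|^\kappa,s^2)$. Thus $U$ converges in law to $\sqrt2\,w_\kappa$, locally uniformly.

By concentration, $U$ exceeds $\alpha\Delta/2$ somewhere in the $j$th unit interval with probability at most $Ce^{-c\min(|j|^\kappa,s^2)}$. There are at most $s^C$ such intervals. The part of $W_x$ from $|z|>z_0$ is therefore small in probability when $z_0$ and $s$ are large.

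Jensen's inequality on a unit interval next to $0$ bounds all negative moments of $W_x$, uniformly in $x$ and $s$. It follows that $\langle W_x^{\alpha-1}\rangle\to h_\kappa(\alpha)$, uniformly for $1\le x\le\ell-1$. Comparison with Eq. (A3) yields $\Gamma(1-\alpha)Q(\alpha s)\simeq\ell/L$, with $L$ given by Eq. (12).

Setting $\alpha=1$ in case (b), we have proved in both cases that
$$(L/\ell)\,\langle1-e^{-pY/b}\rangle\to p^\alpha.\tag{A5}$$

For $\kappa=1$, Dufresne's identity [21] says that the integral in Eq. (11) has the law of $1/\gamma_1+1/\gamma_2$, with independent gamma variables of shape $\alpha$. The sum $\gamma_1+\gamma_2$ is independent of the beta variable $\gamma_1/(\gamma_1+\gamma_2)$. Hence
$$h_1(\alpha)=\frac{\Gamma(1+\alpha)}{\Gamma(2\alpha)}\cdot\frac{\Gamma(2\alpha)}{\Gamma(\alpha)^2}=\frac\alpha{\Gamma(\alpha)} .$$

*(iii) Convergence of the landscape.* Define $r_s(I)=r(LI)/b$ and $m_s(I)=m(LI)/b$. We show that these measures converge jointly in law, in the vague topology, to $r_\alpha$ and $m_\alpha$. For $\alpha=1$ both limits are Lebesgue measure.

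Divide the line into blocks of length $\ell$ separated by gaps of length $K$. First discard the gaps and put independent copies of $V$ on different blocks. Equation (A5) then gives the required limit for each measure separately. In case (b) the limits are deterministic, so joint convergence follows.

In case (a) we must also prove independence. Let $Y'=m([0,\ell])$, $\omega=1-\inf g\in[1,2)$ and $q=\alpha/\omega$. Concentration for $V(x)-V(x')$ on unit squares gives $\langle(YY')^q\rangle\le e^{q^2\omega s^2+O(s)}$. Hence
$$\frac L\ell\big\langle(1-e^{-pY/b})(1-e^{-p'Y'/b})\big\rangle\le CL\,b^{-2q}\langle(YY')^q\rangle\le e^{\alpha^2s^2(1/2-1/\omega)+O(s)}\to0 .$$
The joint Laplace transform thus factorizes in the limit.

Next we restore the correlations between blocks. Let $\mathcal A$ be a nonnegative linear combination of the weights and resistances of finitely many blocks, and let $\mathcal A^\circ$ be its independent-block version. Apply Kahane's inequality to the field that equals $sV$ on one copy of the blocks and $-sV$ on a second copy. The covariances of the two versions differ by at most $\rho$. With an independent factor $\Xi=e^{\sqrt\rho\,\eta-\rho/2}$, where $\eta$ is standard normal, we obtain
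$$\langle e^{-\mathcal A}\rangle\le\langle e^{-\Xi\mathcal A^\circ}\rangle,\qquad\langle e^{-\mathcal A^\circ}\rangle\le\langle e^{-\Xi\mathcal A}\rangle.\tag{A6}$$
Since $\Xi\to1$, the two versions have the same limit.

Finally we restore the gaps. Two translates of the block pattern cover the line, so $r_s$ of any bounded window is tight. The set of gaps in a bounded window has $n_0$ disjoint translates inside a slightly larger window $I$, and their resistances have the same law. If $r_s(I)\le M$, at most $M/\epsilon$ of them exceed $\epsilon$. Therefore
$$P\big(r_s(\text{gaps})>\epsilon\big)\le P\big(r_s(I)>M\big)+\frac M{\epsilon n_0}.$$
This vanishes when $s\to\infty$ and then $M\to\infty$. The same argument applies to $m_s$. This proves the joint convergence, and with it Eq. (15).

*(iv) Convergence of trajectories.* We use Stone's method [11]. By Skorokhod's representation, we may assume that the measures converge almost surely. Let $w$ be an independent Brownian motion with variance $2v$ at time $v$, and let $l(v,z)$ be its occupation density. Let $S_s(x)$ be the signed $r_s$-measure between $0$ and $x$. Then $X(\theta t)/L$ has the law of
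$$S_s^{-1}\big(w(T_s^{-1}(\theta))\big),\qquad T_s(v)=\int l(v,S_s(x))\,m_s(dx).$$
The same formula with the limiting measures and generalized inverses defines $S$, $T$ and $X_\alpha$.

The function $S$ is strictly increasing and unbounded in both directions. Thus $S^{-1}$ is continuous, and $S_s^{-1}\to S^{-1}$ locally uniformly. The limiting measures have no common atom, so $S$ is continuous at $m_\alpha$-almost every point. Since $l(v,\cdot)$ is continuous with compact support, $T_s(v)\to T(v)$. The convergence is locally uniform, because these functions are monotone and $T$ is continuous.

On any interval where $T$ is constant, $S^{-1}(w)$ is constant too. Indeed, $w$ accumulates local time at every interior point of the range it covers, and $m_\alpha$ charges every interval.

If $\theta_s\to\theta$, every limit point $v$ of $T_s^{-1}(\theta_s)$ satisfies $T(v)=\theta$. The rescaled position at time $\theta_s$ therefore tends to $X_\alpha(\theta)$. This is locally uniform convergence.

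*(v) Moments.* By step (iii), $Z_L/b$ converges in law to a positive variable. Hence $\langle e^{-pZ_L/b}\rangle\le1-c\min(p,1)$ for all $p>0$ and large $s$.

The interval $[0,nL]$ contains $j=\lfloor n/2\rfloor$ intervals of length $L$ at mutual distances at least $L\ge K$. The first inequality in Eq. (A6) applies to these as well. For any fixed $M$ it gives
$$P(Z_{nL}<Mb)\le e\big\langle e^{-cj\min(\Xi/M,1)}\big\rangle\le C_{\nu,M}\,n^{-\nu}$$
for every $\nu$, uniformly in large $s$. The last step follows by separating the event $\Xi<j^{-1/2}$.

Equation (6), applied at time $\theta t$ with $nL$ in place of $\ell$, now gives
$$P\big(X^*(\theta t)\ge2n^2L\big)\le C_{\nu,\theta}\,n^{-\nu}.$$
All powers of $X(\theta t)/L$ are thus uniformly integrable, and the moments converge.

*(vi) Equilibrium in case (b).* Replace $V$ by $V-sg$. For $|x|\ge K$, weights and resistances change by factors between $e^{-\rho}$ and $e^\rho$, which do not affect the limit.

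On $[-K,K]$ we have $\max|V|=o(s)$ in probability. The new resistance of this interval is at most $e^{(\omega-1)s^2+o(s^2)}$, which is negligible compared with $b$. The logarithm of its new weight is
$$s^2-sV(0)+o(s)$$
in probability. For the lower bound, integrate over $|x|\le d$. For the upper bound, use the continuity of $V$ on a small fixed neighborhood of $0$, and $g\le1-c$ outside it.

Compare this with $\ln b$, recalling that $s^{-1}\ln b-s\to y$. If $-V(0)<y$, the rescaled weight of $[-K,K]$ vanishes, and step (iv) gives Brownian motion. This event has probability $\Phi(y)$.

If $-V(0)>y$, the rescaled weight diverges. Since $l(v,0)>0$, we then have $T_s(v)\to\infty$ for every $v>0$, and the limiting path is identically zero.

Step (v) also persists. In the proof of Eq. (6), omit the interval nearest to the origin on each side. On the other intervals, the shift changes weights and resistances by at most $e^\rho$. This completes the proof of Result 3.
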